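# The many-body localization proximity effect at every density and temperature, to all orders at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a clean chain of interacting spinless fermions coupled by density-density interactions to a disordered chain. Truncated flow equations have suggested that the clean chain localizes by proximity only above a threshold density of dirty fermions and below a threshold temperature. We prove that neither threshold survives at strong coupling. Let $\varepsilon$ set the scale of the hoppings and intra-chain interactions. At all densities strictly between zero and one, and at all nonzero temperatures, the clean chain has an extensive set of local charges whose lifetime exceeds every power of $1/\varepsilon$, uniformly in the system size. If the clean hopping is a high power of the dirty one, these charges cover all but an exponentially small fraction of the sites. We also show that clean particle transport is subdiffusive, with arbitrarily small exponent, up to stretched-exponential times. The proofs treat the untruncated Hamiltonian and assume nothing about level statistics.

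## 1. Introduction

Experiments with cold atoms have made the failure of thermalization in isolated systems directly observable [1]. The best studied mechanism is many-body localization (MBL), in which strong disorder produces an extensive set of local conserved charges, or *l-bits* [2].

For a single disordered chain, part of this picture is now rigorous. Exact l-bits have been constructed under an assumption on level statistics [3–5], and without that assumption for chains with heavy-tailed weak links [4]. Unconditional results include l-bits with superpolynomial lifetime [6], the absence of normal heat conduction [7], and non-perturbatively slow spreading of correlations [8].

Much less is known when a disordered system is coupled to a clean environment of comparable size, as in the experiment of Ref. [9]. The environment may thermalize the system. It may also become localized itself, which is the MBL proximity effect [10]. The evidence for the latter comes from perturbative arguments [10], numerics on ladders [11], and simulations with a single clean particle [12], whose interpretation has been disputed [13]. At finite clean density and moderate coupling, simulations instead find delocalization [14]. It has also been argued that mobile voids in the dirty component eventually thermalize the whole system [15].

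Kelly, Nandkishore and Marino [16] sought the l-bits of the proximity effect by numerically integrating truncated Wegner-Wilson flows for two chains of 24 sites. Their ansatz was consistent for dirty densities above about $0.25$, provided the reference state was not too hot. They took its breakdown to suggest transitions in density and in energy density. To our knowledge, the proximity effect has not been established rigorously with both species mobile and at positive density.

In this work we prove it, for the equal-length model of Ref. [16], to all orders in the strong coupling expansion. This is *asymptotic localization* in the sense of Refs. [6, 17]. It holds at every density and temperature, so any instability of the charges we construct, including one driven by voids, is non-perturbative.

The proof builds on several known ideas. Rare insulating regions control transport in one dimension [7, 18]. The doublon number is almost conserved at strong coupling [19], and the Schrieffer-Wolff expansion is linked [20]. A strong binary potential cuts a chain into segments [21], and virtual hops of slow particles can lift degeneracies [22]. We add two ingredients. The first is a barrier, made of the particles themselves, that isolates a finite piece of the ladder. The second is a non-resonance argument that applies to arbitrarily long interacting clean segments without knowledge of their spectra.

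### 1.1. Structure of the paper

Section 2 recalls the strong coupling approach for one chain and explains why it fails for two. Section 3 defines the model and our criterion for conservation. Section 4 presents the results. In section 5 we construct the barriers and bound the error made by truncating the system to a finite chain. In section 6 we exclude resonances in that chain. We conclude in section 7. Two technical estimates are given in the appendices.

## 2. Strong Coupling Approach For a Single Chain

For a single chain one expands around $\sum_i h_in_i$. Every rearrangement of particles changes the energy by a continuous random variable. Small denominators are therefore rare, and the hopping can be rotated away order by order outside a dilute set of resonances [6].

A clean fermion sees only a binary potential: its site either holds a dirty fermion or does not. Call a maximal interval of constant dirty occupation a *run*, and a bond between two runs a *wall*. Clean hopping inside a run is exactly resonant for every disorder realization. Runs of all lengths occur, and distant runs can have identical spectra. The non-resonance conditions of Refs. [6–8] thus fail throughout the ladder.

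For this reason we will not diagonalize the infinite system. We show that up to time $\varepsilon^{-n}$ it splits into independent pieces whose typical size is large but independent of $\varepsilon$. Degenerate perturbation theory converges in each piece.

## 3. Strong Coupling Approach For Two Chains

### 3.1. The model

Two open chains of $N_s$ sites carry clean fermions $c_i$ and dirty fermions $d_i$. The Hamiltonian is $H=H_0+\varepsilon V$, where

$$
\begin{aligned}
H_0&=\sum_i h_in^d_i+\Delta\sum_i n^c_in^d_i,\qquad V=\sum_iV_{i,i+1},\\
V_{i,i+1}&=j_c(c_i^\dagger c_{i+1}+\mathrm{h.c.})+j_d(d_i^\dagger d_{i+1}+\mathrm{h.c.})+u_cn^c_in^c_{i+1}+u_dn^d_in^d_{i+1}.
\end{aligned}\tag{1}
$$

The $h_i$ are independent and uniform in $[-W,W]$, and $\mathbb E$ denotes their average. In the notation of Ref. [16], $\Delta^I=\Delta$, $J^{c(d)}=\varepsilon j_{c(d)}$ and $\Delta^{c(d)}=\varepsilon u_{c(d)}$.

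We fix $W>0$ and $\Delta\ne0$, and take $0<\varepsilon\le1$. The four constants in $V$ have modulus at most one, so $\|V_{i,i+1}\|\le4$. A Jordan-Wigner transformation shows that the hard-core boson model of Ref. [14] is included.

An operator is *neutral* if it commutes with both particle numbers $N^c$ and $N^d$. Neutral operators with disjoint supports commute. We write $O(t)=e^{itH}Oe^{-itH}$.

### 3.2. Reference States and Conservation Criterion

Fix $p\in(0,1)$. A density matrix $\rho$, which may depend on $h$ and $\varepsilon$, is *admissible* if

$$
\operatorname{Tr}(\rho PE)\ge p^{|\Lambda|}\operatorname{Tr}(\rho E) \tag{2}
$$

for every interval $\Lambda$, every nonzero neutral projection $P$ supported in $\Lambda$, and every neutral projection $E$ supported outside $\Lambda$. In words, no local configuration is forbidden. There are two main examples.

- Product states with occupation probabilities in $[\nu,1-\nu]$ are admissible with $p=\nu^2$. These include the reference states of Ref. [16].
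- Gibbs states of $H$, at any fixed finite inverse temperature and fugacities, are admissible with $p$ independent of $N_s$, $h$ and $\varepsilon$ (Appendix A).

Set $\|X\|_\rho^2=\mathbb E\operatorname{Tr}(\rho X^\dagger X)$. For a local projection $Q$ that is diagonal in the occupation basis, define

$$
R_n(Q)=\sup\ \|Q(t)-Q\|_\rho^2 . \tag{3}
$$

The supremum is over $|t|\le\varepsilon^{-n}$, all lengths $N_s$, all positions of $Q$ in the chain, and all admissible $\rho$. For diagonal $\rho$, the squared norm is the probability that a measurement of $Q$ at time $t$ disagrees with its initial value.

We say that $Q$ is *conserved to all orders* if $R_n(Q)\to0$ as $\varepsilon\to0$, for every $n\ge1$. Since the supremum comes first, this includes the thermodynamic limit. In the main text, constants $C$ depend only on $W,\Delta,p$ and may change from line to line.

## 4. Results For Equal Length Chains

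### 4.1. MBL Proximity Effect

Let $\chi_x$ project onto the dirty patterns $00100$ and $11011$ on the sites $x-2,\dots,x+2$. The operator

$$
Q_x=\chi_x\,n^c_x \tag{4}
$$

records the clean occupation at an isolated dirty particle or hole.

**Theorem 1.** *Fix $j_d\ne0$ and any $j_c,u_c,u_d$. For every $p$, the charge $Q_x$ is conserved to all orders. So is every local projection that depends only on dirty occupations.*

The $Q_x$ commute with each other, and by Eq. (2) the condition $\chi_x=1$ has probability at least $p^5$. The clean chain therefore stores an extensive number of bits. No genericity condition is imposed on the couplings.

The theorem implies memory in the ordinary clean density. Let $\rho$ be the infinite-temperature state with densities $\nu_c,\nu_d\in(0,1)$, let $3\le x\le N_s-2$, and put

$$
\bar m=\frac1T\int_0^T\big(n^c_x(t)-\nu_c\big)\,dt,\qquad T=\varepsilon^{-n}.
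$$

Then $\|\bar m\|_\rho^2$ is the time-averaged density autocorrelation, and uniformly in $N_s$,

$$
\liminf_{\varepsilon\to0}\|\bar m\|_\rho^2\ \ge\ \nu_c(1-\nu_c)\left[\nu_d(1-\nu_d)^4+\nu_d^4(1-\nu_d)\right]. \tag{5}
$$

This follows by Mazur's argument [23] with $Z=Q_x-\nu_c\chi_x$. In the inner product associated with $\|\cdot\|_\rho$, stationarity and Theorem 1 give

$$
\langle Z,\bar m\rangle=\frac1T\int_0^T\langle Z(-t),n^c_x-\nu_c\rangle\,dt\ \longrightarrow\ \|Z\|_\rho^2 .
$$

The Cauchy-Schwarz inequality yields Eq. (5), whose right side is $\|Z\|_\rho^2$. The bound is independent of $n$ and positive at every density. It holds in a state where $\langle n^d_i\rangle$ is uniform, so the effective clean fields of Ref. [16] contain no disorder.

The hypothesis $j_d\ne0$ is necessary. Suppose $j_d=0$ and $j_c\neq0$, and place one clean fermion on the eight-site dirty pattern $00100100$. By reflection symmetry it oscillates between sites 3 and 6, with period of order $\varepsilon^{-3}$. Virtual motion of the dirty fermions is what detunes such resonances.

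### 4.2. Approach to a Complete Set of l-bits

When the two hoppings are comparable, clean fermions still move inside the runs. Slowing them down freezes this motion too.

**Theorem 2.** *Fix $j_d\ne0$, $u_c$, $u_d$ and an integer $k\ge1$, and let $J^c=\varepsilon j_c=o(\varepsilon^{2k})$. Consider an occupation pattern on $k+1$ consecutive sites in which neither chain is uniform. The projection onto this pattern is conserved to all orders, as is each $n^d_x$. Moreover, for chains with $N_s>k$ and for every $n$,*

$$
\limsup_{\varepsilon\to0}R_n(n^c_x)\le2(1-p)^k . \tag{6}
$$

One can let $k$ grow. Apply the theorem with $J^c=\varepsilon^{2k+1}$ and $n=k(2k+1)$. Choose $\varepsilon_k\downarrow0$ so that $R_n(n^c_x)$ and $R_n(n^d_x)$ are at most $2(1-p)^k+1/k$ for $\varepsilon\le\varepsilon_k$. Set $k(\varepsilon)=k$ on $(\varepsilon_{k+1},\varepsilon_k]$.

Along the curve $J^c=\varepsilon^{2k(\varepsilon)+1}$, and for $N_s>k(\varepsilon)$, each of the $2N_s$ occupations is then conserved for longer than every power of $1/J^c$. In the sense of Eq. (3), they form a complete set of l-bits.

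### 4.3. Transport

Let $N^c_{\le x}=\sum_{i\le x}n^c_i$. The clean charge transferred across the bond $(x,x+1)$ is $X_x(t)=N^c_{\le x}(t)-N^c_{\le x}$.

**Theorem 3.** *For all $N_s$, $x$, admissible $\rho$, and integers $1\le n\le\varepsilon^{-1/4}/C$,*

$$
\|X_x(t)\|_\rho\le(Cn)^{100n}\qquad\text{for }|t|\le\varepsilon^{-n}. \tag{7}
$$

*Consequently, for each $\gamma\in(0,1)$ and sufficiently small $\varepsilon$,*

$$
\|X_x(t)\|_\rho\le t^\gamma\qquad\text{for }\ \varepsilon^{-1}\le t\le\exp(\varepsilon^{-\gamma/200}). \tag{8}
$$

Equation (7) says that the charge transferred in any polynomial time stays bounded as $\varepsilon\to0$. For comparison with Eq. (8), diffusion in equilibrium corresponds to growth as $t^{1/4}$. We have not optimized the constants.

### 4.4. Absence of an Exact l-bit Hamiltonian

The results above weight configurations by a state. By contrast, the exact l-bits of Refs. [3, 4] are quasi-local in operator norm. A short argument shows that no exact flow can produce such l-bits here.

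Let $J^c\ne0$, and let $U$ be any neutral unitary for which $U^\dagger HU$ is diagonal in the occupation basis. Put $\tau_x=Un^c_xU^\dagger$. For every disorder realization and every $O$ supported on $r$ sites,

$$
\|\tau_x-O\|\ge\frac12-\frac{3r}{N_s+1}. \tag{9}
$$

To see this, note that $\phi=Uc_x^\dagger|0\rangle$ is an eigenstate with one clean fermion and no dirty ones. It is a standing wave, so $|\phi(i)|^2\le2/(N_s+1)$. Also $\tau_x\phi=\phi$ and $\tau_x|0\rangle=0$.

We may assume $\|O\|\le3/2$, since otherwise Eq. (9) is immediate. Averaging over the two $U(1)$ symmetries makes $O$ neutral without increasing $\|\tau_x-O\|$. Then

$$
|\langle\phi|O|\phi\rangle-\langle0|O|0\rangle|\le2\|O\|\frac{2r}{N_s+1}.
$$

The same difference equals one for $\tau_x$, which proves Eq. (9).

## 5. Barriers and Truncation Error

### 5.1. Geometry of a Barrier

Fix an integer $\ell\ge2$ and set

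$$
M=\ell+\lceil2|\Delta|/W\rceil,\qquad\omega=|\Delta|/M .
$$

Then $M>\ell$ and $1/(C\ell)\le\omega\le W/2$. A *window* $\Lambda$ consists of $6\ell$ consecutive sites, divided into five blocks:

| Block | outer | raised | central | raised | outer |
|---|---|---|---|---|---|
| Length | $\ell$ | $\ell$ | $2\ell$ | $\ell$ | $\ell$ |
| Target field | $0$ | $\omega$ | $0$ | $\omega$ | $0$ |
| Dirty chain | any | full | empty | full | any |
| Clean chain | any | any | empty | any | any |

Let $\Pi$ project onto the occupations in the last two rows. The window is *tuned* if each $h_i$ lies within $\omega/(48\ell)$ of its target. This has probability $(\omega/48\ell W)^{6\ell}$.

The field steps hold the dirty fermions in place, and these keep clean fermions out of the central block. That block is then a vacuum, which transmits neither particles nor energy.

**Lemma 1.** *Suppose $\Lambda$ is tuned and $\lambda:=28000\,\ell\varepsilon/\omega\le1$. There is a nonzero neutral projection $\widetilde\Pi$ supported in $\Lambda$ with the following property. If $O$ is neutral, is supported on the middle bond of $\Lambda$, and annihilates the vacuum of that bond, then*

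$$
\|Oe^{-itH}\widetilde\Pi\|\le\|O\|\,(2+\omega|t|)\,\lambda^\ell . \tag{10}
$$

Note that $\lambda\le C\ell^2\varepsilon$. The estimate holds in operator norm, whatever the state outside the window.

### 5.2. Lifetime of a Barrier

We now prove Lemma 1. Let $H_0^\Lambda$ and $V^\Lambda$ collect the terms inside $\Lambda$, and let $V^\partial$ collect the bonds leaving it. Define the integer-valued operator

$$
\mathcal N=\sum_{i\ \mathrm{raised}}n^d_i+\operatorname{sgn}(\Delta)\,M\sum_{i\in\Lambda}n^c_in^d_i .
$$

Tuning gives $\|H_0^\Lambda-\omega\mathcal N\|\le\omega/8$.

Appendix B constructs a neutral generator $S(z)$ supported in $\Lambda$. It is analytic in the disc of radius $z_0=\omega/(28000\ell)$, continuous up to its boundary, zero at $z=0$, and anti-Hermitian for real $z$. It has three further properties.

1. The operator $e^{S}(H_0^\Lambda+zV^\Lambda)e^{-S}$ commutes with $\mathcal N$.
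2. The $z^m$ coefficients of this operator and of $S$ are sums of neutral terms, each supported on an interval of at most $m+1$ sites.
3. On the disc, $\|S\|\le0.03$ and $\|F\|\le\omega/2$, where

$$
F(z)=e^{S}\big(H_0^\Lambda+zV^\Lambda+zV^\partial\big)e^{-S}-H_0^\Lambda .
$$

We claim that the coefficients of $F$ of order $m<\ell$ commute with $\Pi$.

The terms generated by $V^\partial$ extend at most $m$ sites into $\Lambda$. They stay in the outer blocks and so commute with $\Pi$.

Each remaining term may be averaged over conjugation by $e^{i\theta\mathcal N}$. This preserves its support, and by property 1 it leaves the sum unchanged. We may thus assume that each term commutes with $\mathcal N$. Its support has at most $\ell$ sites and meets at most two adjacent blocks.

Consider a nonzero matrix element of such a term. Suppose it changes the dirty number in the raised blocks by $a$ and the doublon number by $b$. Then $a\pm Mb=0$ and $|a|\le\ell<M$, so $a=b=0$. The dirty number in every block is therefore unchanged.

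Now start from a configuration in the range of $\Pi$. The raised blocks remain full and the central block remains free of dirty fermions. If the support meets the central block, the doublons in the support are exactly the clean fermions in its raised part. Their number is unchanged, so no clean fermion enters the central block. The term thus preserves the range of $\Pi$. So does its adjoint, which proves the claim.

The function $[F(z),\Pi]$ is bounded by $\omega$ and vanishes to order $\ell$ at $z=0$. Since $\lambda=\varepsilon/z_0$, the Schwarz lemma gives $\|[F(\varepsilon),\Pi]\|\le\omega\lambda^\ell$. Define

$$
\widetilde\Pi=e^{-S(\varepsilon)}\,\Pi\,e^{S(\varepsilon)} .
$$

The terms of $H$ outside $\Lambda$ commute with both $S$ and $\Pi$. Hence

$$
\|[H,\widetilde\Pi]\|\le\omega\lambda^\ell . \tag{11}
$$

Next consider $e^{S}Oe^{-S}\Pi$, which vanishes at $z=0$. For $1\le m<\ell$, the $z^m$ coefficient of $e^SOe^{-S}$ is a sum of commutators of neutral operators supported in the central block. Such operators act as scalars on the range of $\Pi$, so their commutators vanish there. The Schwarz lemma now gives

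$$
\|O\widetilde\Pi\|\le2\|O\|\lambda^\ell . \tag{12}
$$

Finally, $\|[e^{-itH},\widetilde\Pi]\|\le|t|\,\|[H,\widetilde\Pi]\|$. Together with Eqs. (11) and (12), this proves Eq. (10). ∎

### 5.3. Distance to the Nearest Barrier

To the right of a given site, place as many consecutive disjoint windows as fit, say $J$. Let $\widetilde\Pi_j$ be the projection of Lemma 1 if window $j$ is tuned, and zero otherwise. Set $\widetilde\Pi_{J+1}=1$, treating the end of the chain as a perfect barrier. The projections

$$
E_j=\widetilde\Pi_j\prod_{i<j}(1-\widetilde\Pi_i),\qquad1\le j\le J+1,
$$

are mutually orthogonal and sum to one.

At fixed fields, Eq. (2) shows that each tuned window reduces the weight of $\prod_i(1-\widetilde\Pi_i)$ by at least the factor $1-p^{6\ell}$. Different windows are tuned independently. Therefore

$$
\mathbb E\operatorname{Tr}\Big(\rho\sum_{i>j}E_i\Big)\le(1-q)^j,\qquad q=\Big(\frac{p\,\omega}{48\ell W}\Big)^{6\ell}\ge(C\ell)^{-12\ell}. \tag{13}
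$$

The essential point is that $q$ does not depend on $\varepsilon$. The same construction applies to the left.

### 5.4. Bound on the Transferred Charge

We prove Theorem 3. Take $\ell=4n$. The restriction on $n$ ensures that $\lambda\le\varepsilon^{1/2}$.

Place windows to the right of $x$, and let $(y_j,y_j+1)$ be the middle bond of window $j$. The clean current on this bond has norm at most $\varepsilon$ and satisfies the hypotheses on $O$. Integrating Eq. (10) gives, for $|t|\le\varepsilon^{-n}$,

$$
\|X_{y_j}(t)E_j\|\le\varepsilon|t|(2+\omega|t|)\,\varepsilon^{2n}\le C .
$$

For $j=J+1$ take $y_j=N_s$, so that $X_{y_j}=0$.

At most $6\ell j$ sites lie between $x$ and $y_j$, so $\|X_x-X_{y_j}\|\le6\ell j$. By Eq. (13),

$$
\|X_x(t)\|_\rho\le\sum_j\|X_x(t)E_j\|_\rho\le\sum_{j\ge1}(6\ell j+C)(1-q)^{(j-1)/2}\le\frac{C\ell}{q^2}.
$$

This implies Eq. (7).

For Eq. (8), choose $n=\lceil\log t/\log(1/\varepsilon)\rceil\le2\log t/\log(1/\varepsilon)$. In the stated range of times, $Cn\le\varepsilon^{-\gamma/200}$ once $\varepsilon$ is small. Equation (7) then applies and is bounded by $\varepsilon^{-\gamma n/2}\le t^\gamma$. ∎

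### 5.5. Truncation to a Finite Chain

**Lemma 2.** *Let $Q$ be a diagonal projection supported on an interval $I$. Suppose that for every finite open chain $\mathcal B\supset I$ and almost all fields, there are operators $\widetilde Q_\varepsilon$ that commute with its Hamiltonian $H_{\mathcal B}$ and converge to $Q$ as $\varepsilon\to0$. Then $Q$ is conserved to all orders.*

No uniformity in $\mathcal B$ or in the fields is assumed.

*Proof.* Fix $n$, take $\ell=2n$, and fix an integer $m$. Construct the projections $E^L_i$ and $E^R_j$ on the two sides of $I$.

For $i,j\le m$, let $E=E^L_iE^R_j$. Let $H'$ be $H$ with the middle bonds of these two windows deleted; nothing is deleted at a chain end. Let $\mathcal B$ be the resulting piece that contains $I$. Duhamel's formula and Eq. (10) give

$$
\|(e^{-itH}-e^{-itH'})E\|\le8\varepsilon|t|(2+\omega|t|)\lambda^{2n}=O(\varepsilon)
$$

for $|t|\le\varepsilon^{-n}$. The operator $Q$ commutes with $E$ and with the part of $H'$ outside $\mathcal B$. Hence

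$$
\|(Q(t)-Q)E\|=\|[Q,e^{-itH}]E\|\le\sup_s\|[Q,e^{-isH_{\mathcal B}}]\|+O(\varepsilon). \tag{14}
$$

The supremum is at most $\min\{2,\,2\|Q-\widetilde Q_\varepsilon\|\}$. By dominated convergence its mean square tends to zero. Up to translation, only finitely many pairs $(\mathcal B,I)$ occur for $i,j\le m$. The convergence is therefore uniform in $N_s$, in $\rho$, and in the position of $Q$.

The projections with $i>m$ or $j>m$ have total weight at most $2(1-q)^m$, and $\|Q(t)-Q\|\le1$. The triangle inequality gives

$$
\limsup_{\varepsilon\to0}R_n(Q)\le2(1-q)^m .
$$

Now let $m\to\infty$. ∎

## 6. Lifting the Degeneracies of the Clean Chain

It remains to verify the hypothesis of Lemma 2. Throughout this section the chain is finite and fixed.

Let $\sigma$ denote a dirty configuration and $D$ the doublon number. The eigenvalues of $H_0$ are $\sum_ih_i\sigma_i+\Delta D$. For almost all $h$, they determine $(\sigma,D)$.

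A projection that depends only on $\sigma$ is thus a spectral projection of $H_0$, and so a limit of spectral projections of $H$. This proves the statements about dirty occupations in Theorems 1 and 2.

### 6.1. Effective Hamiltonian at Second Order

We turn to $Q_x$. If $j_c=0$, then $n^c_x$ commutes with $H$, and the previous paragraph suffices. Assume $j_c\ne0$.

In each particle number sector, Rellich's theorem [24] provides an orthonormal eigenbasis $\psi_\alpha(\varepsilon)$ of $H$ that is analytic in $\varepsilon$. Write the eigenvalues as

$$
E_\alpha=e_\alpha+\varepsilon a_\alpha+\varepsilon^2b_\alpha+\cdots .
$$

Let $P$ project onto the eigenspace $H_0=e_\alpha$, and set

$$
A=PVP,\qquad B=PV\frac{1-P}{e_\alpha-H_0}VP .
$$

The first two orders of the eigenvalue equation give

$$
A\psi_\alpha(0)=a_\alpha\psi_\alpha(0),\qquad P_{a_\alpha}B\psi_\alpha(0)=b_\alpha\psi_\alpha(0), \tag{15}
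$$

where $P_a$ projects onto the eigenspace $A=a$ within the range of $P$.

At first order, clean fermions hop inside the runs of $\sigma$:

$$
A=j_c\sum_{i:\,\sigma_i=\sigma_{i+1}}(c_i^\dagger c_{i+1}+\mathrm{h.c.})+u_c\sum_in^c_in^c_{i+1}+\text{const}. \tag{16}
$$

For a wall $w$, let $w_+$ be the endpoint that holds a dirty fermion and $w_-$ the other endpoint. Define

$$
g_w=h_{w_+}-h_{w_-},\qquad s_w=n^c_{w_+}-n^c_{w_-},\qquad T=\sum_wc^\dagger_{w_+}c_{w_-}.
$$

Two processes occur at second order. Two clean hops across walls can have opposite effects on $D$, or a dirty fermion can cross a wall and return. Thus

$$
B(g)=\frac{j_c^2}{\Delta}[T,T^\dagger]+j_d^2\sum_w\frac1{g_w+\Delta s_w}. \tag{17}
$$

The fields enter only through the $g_w$. These are linearly independent functions of $h$, so they have a joint probability density.

The commutator in Eq. (17) is

$$
[T,T^\dagger]=\sum_{w,w'}\left(\delta_{w_-,w'_-}c^\dagger_{w_+}c_{w'_+}-\delta_{w_+,w'_+}c^\dagger_{w'_-}c_{w_-}\right).
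$$

It contains only on-site terms and hops across runs of length one.

If $\chi_x=0$ in the configuration $\sigma$, then $Q_x$ vanishes on the whole eigenspace. If $\chi_x=1$, both bonds at $x$ are walls and both neighboring runs have length at least two. In that case $Q_x=n^c_x$ commutes with $A$ and with $B(g)$.

### 6.2. Absence of Resonances

Higher orders could still mix the two values of $n^c_x$ if they were degenerate through second order. We now exclude this.

Fix $\sigma$ with $\chi_x=1$, and fix $D$, $N^c$ and an eigenvalue of $A$. The corresponding space does not depend on $h$. It splits as $\mathcal E_1\oplus\mathcal E_0$ according to the value of $n^c_x$. Let $B_1(g)$ and $B_0(g)$ be the compressions of $B(g)$ to these two subspaces.

**Lemma 3.** *For almost all $g$, the matrices $B_1(g)$ and $B_0(g)$ have no common eigenvalue.*

*Proof.* We may assume that both subspaces are nonzero. The resultant of the two characteristic polynomials is a rational function of $g$. If the lemma fails, it vanishes identically. The matrices then share an eigenvalue throughout the region where all $g_w>|\Delta|$. This is an algebraic statement, so the region need not be accessible to the physical fields.

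In this region, choose a ball on which both matrices have constant eigenvalue multiplicities. Their distinct eigenvalues are real analytic there. The product of all differences between the two spectra vanishes on the ball, so one difference vanishes identically.

At a point of the ball, take unit eigenvectors $\psi\in\mathcal E_1$ and $\phi\in\mathcal E_0$ for this common eigenvalue. Differentiating with respect to $g_w$, the Hellmann-Feynman formula and $j_d\ne0$ give

$$
\langle\psi|(g_w+\Delta s_w)^{-2}|\psi\rangle=\langle\phi|(g_w+\Delta s_w)^{-2}|\phi\rangle\qquad\text{for every wall }w. \tag{18}
$$

Since $g_w>|\Delta|$, the function $(g_w+\Delta s)^{-2}$ is strictly monotone on $s\in\{-1,0,1\}$.

Call a site $i$ *opposed* if $n^c_i\psi=\psi$ and $n^c_i\phi=0$. The site $x$ is opposed. Suppose that $x,\dots,i$ are opposed. We show that $i+1$ is opposed too.

- **The bond $(i,i+1)$ is a wall $w$.** Then $s_w\ge0$ with certainty in one vector, and $s_w\le0$ with certainty in the other. By strict monotonicity, Eq. (18) forces $s_w\psi=s_w\phi=0$. So $i+1$ is opposed.

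- **The bond $(i,i+1)$ is not a wall.** Then $i>x$, so $i-1$ is opposed, and hopping on the bond $(i-1,i)$ annihilates both vectors. Both are eigenvectors of $A$, so Eq. (16) gives
$$
0=(1-n^c_i)A\psi=j_c\,c^\dagger_{i+1}c_i\psi,\qquad0=n^c_iA\phi=j_c\,c_i^\dagger c_{i+1}\phi .
$$
Taking norms yields $(1-n^c_{i+1})\psi=0$ and $n^c_{i+1}\phi=0$.

The same induction runs to the left. The clean chain is therefore completely full in $\psi$ and completely empty in $\phi$. This is impossible, because the two vectors have the same $N^c$. ∎

Only finitely many spaces $\mathcal E_1\oplus\mathcal E_0$ occur. By Eq. (15) and Lemma 3, for almost all $h$ every $\psi_\alpha(0)$ is an eigenvector of $Q_x$. Call its eigenvalue $q_\alpha$. Then

$$
\widetilde Q_\varepsilon=\sum_\alpha q_\alpha|\psi_\alpha(\varepsilon)\rangle\langle\psi_\alpha(\varepsilon)|
$$

commutes with $H$ and converges to $Q_x$. Lemma 2 completes the proof of Theorem 1. ∎

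### 6.3. Separation of Hopping Scales

We now prove Theorem 2. Let $H^{(0)}$ be $H$ without clean hopping. It conserves the clean configuration $\eta$, and the dirty fermions see the potential $v=h+\Delta\eta$. For almost all $h$, nondegenerate perturbation theory at fixed $\eta$ gives eigenvectors that tend to $|\sigma,\eta\rangle$, with energies

$$
E(\sigma,\eta)=\varepsilon u_c\sum_i\eta_i\eta_{i+1}+\sum_{m\ge0}\varepsilon^me_m(\sigma;h+\Delta\eta). \tag{19}
$$

Each $e_m(\sigma;v)$ is a rational function of $v$. Its poles lie on the finitely many hyperplanes $(\sigma-\sigma')\cdot v=0$ with $\sigma'\ne\sigma$.

Call two sites $y,i$ *linked* if $\sigma_y\ne\sigma_i$ and all sites strictly between them have occupation $\sigma_i$. Let $r=|i-y|$. We first show that $e_{2r}(\sigma;v)$ has a pole on $v_y=v_i$.

In the Rayleigh-Schrödinger expansion, $e_m$ is a sum over closed $m$-step paths of configurations that do not revisit $\sigma$, plus terms whose denominators come from shorter closed paths. A denominator proportional to $v_y-v_i$ arises only from the configuration with the occupations of $y$ and $i$ exchanged.

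Reaching that configuration takes at least $r$ hops. There is exactly one way to do it in $r$ hops: the particle or hole at $y$ travels directly to $i$. At order $2r$, only this path followed by its reverse contains the denominator. It contributes

$$
\pm\frac{j_d^{2r}}{(v_y-v_i)\prod_{a\text{ between }y\text{ and }i}(v_y-v_a)^2}. \tag{20}
$$

No other term can cancel this pole.

Suppose now that $e_{2r}(\sigma;h+\Delta\eta)=e_{2r}(\sigma;h+\Delta\eta')$ identically in $h$ for all $1\le r\le k$. Put $\xi=\eta'-\eta$. The pole set of each of these $e_{2r}$ is invariant under translation by $\Delta\xi$. It contains only finitely many hyperplanes, so $\xi_y=\xi_i$ for all linked sites at distance at most $k$.

Let $I$ be an interval of $k+1$ sites on which neither $\sigma$ nor $\eta$ is constant. For a wall inside $I$, each site of an adjacent run is linked to the site just across the wall. Hence $\xi$ takes a single value on the parts of these two runs that lie in $I$. Passing from wall to wall shows that $\xi$ is constant on $I$. Since $\eta$ takes both values there and $\eta'_i\in\{0,1\}$, the constant is zero.

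Let $Q$ project onto such a pattern on $I$. Compare a configuration with $Q=1$ to one with $Q=0$.

- If their dirty parts differ, their energies differ at order zero for almost all $h$.
- If their dirty parts agree, the argument above shows that some coefficient of order at most $2k$ differs as a rational function. It therefore differs for almost all $h$.

For almost all $h$ and small $\varepsilon$, the two groups of eigenvalues of $H^{(0)}$ are thus separated by at least $c(h)\varepsilon^{2k}$, with $c(h)>0$. The spectral projection onto the first group tends to $Q$.

On our fixed chain, $\|H-H^{(0)}\|=o(\varepsilon^{2k})$. Write the spectral projection as a contour integral of the resolvent, over contours of length $O(\varepsilon^{2k})$ at distance of order $\varepsilon^{2k}$ from the spectrum. It then changes by $o(1)$ when $H^{(0)}$ is replaced by $H$. Lemma 2 shows that $Q$ is conserved to all orders.

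To obtain Eq. (6), choose $I\ni x$ and let $G$ be the sum of all these pattern projections on $I$. Both $G$ and $n^c_xG$ are conserved to all orders. The identity

$$
[n^c_x,e^{-itH}]G=[n^c_xG,e^{-itH}]-n^c_x[G,e^{-itH}]
$$

shows that $\|(n^c_x(t)-n^c_x)G\|_\rho\to0$ uniformly. Applying Eq. (2) one site at a time, each chain is uniform on $I$ with probability at most $(1-p)^k$. So $1-G$ has weight at most $2(1-p)^k$. Since $\|n^c_x(t)-n^c_x\|\le1$, Eq. (6) follows. ∎

## 7. Conclusions

To all orders at strong coupling, the MBL proximity effect has no threshold in density or temperature. Density and temperature affect the number of conserved clean charges and the spacing of the barriers. They do not affect their existence.

Theorems 1 and 2 give no rate of convergence. They are compatible with a crossover at fixed $\varepsilon$, as seen in Refs. [14, 16], but they rule out a threshold for the charges $Q_x$ that stays positive as $\varepsilon\to0$. We make no claim about infinite times, where the void mechanism of Ref. [15] may prevail.

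Natural next steps are to find the true lifetime of $Q_x$, and to construct a complete set of charges when the two hoppings are comparable. The sparse coupling geometry of Ref. [16] would require a different barrier.

## Appendix A. Thermal Reference States

We use the following form of Araki's estimate [25], which does not require translation invariance. Let $K$ be a chain Hamiltonian whose on-site and nearest-neighbor terms have norm at most $\kappa$. If $O$ acts on two adjacent sites, then

$$
\|e^{sK}Oe^{-sK}\|\le C_\kappa\|O\|\qquad(|s|\le1),
$$

independently of the length of the chain. After a Jordan-Wigner transformation, this applies to $K=\beta H-\alpha_cN^c-\alpha_dN^d$. In this appendix, constants may depend on $\beta$, $\alpha_c$ and $\alpha_d$.

Remove one term $O$ from $K$ to obtain $K_1$. The operator $\Gamma(s)=e^{sK}e^{-sK_1}$ obeys $\Gamma'=e^{sK}Oe^{-sK}\,\Gamma$, so it is uniformly bounded for $|s|\le1$. The same holds with $K$ and $K_1$ exchanged. Taking $s=-1/2$ gives the operator inequalities

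$$
C^{-1}e^{-K_1}\le e^{-K}\le Ce^{-K_1}.
$$

Now remove, one at a time, the at most $2|\Lambda|+1$ terms that touch $\Lambda$. The result $K'$ is supported outside $\Lambda$ and satisfies $C^{-|\Lambda|}e^{-K'}\le e^{-K}\le C^{|\Lambda|}e^{-K'}$. For $P$ and $E$ as in Eq. (2), factorization of the trace gives

$$
\operatorname{Tr}(e^{-K}PE)\ge C^{-|\Lambda|}4^{-|\Lambda|}\operatorname{Tr}(e^{-K'}E)\ge(4C^2)^{-|\Lambda|}\operatorname{Tr}(e^{-K}E).
$$

This is Eq. (2) with $p=1/(4C^2)$.

## Appendix B. The Schrieffer-Wolff Generator

We work with neutral operators on a tuned window. Define

$$
\mathcal OX=X-\frac1{2\pi}\int_0^{2\pi}e^{i\theta\mathcal N}Xe^{-i\theta\mathcal N}\,d\theta .
$$

This is the part of $X$ that changes $\mathcal N$, and $\|\mathcal O\|\le2$. On the range of $\mathcal O$,

$$
\operatorname{ad}_{\mathcal N}^{-1}X=\frac i{2\pi}\int_0^{2\pi}(\theta-\pi)\,e^{i\theta\mathcal N}Xe^{-i\theta\mathcal N}\,d\theta ,
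$$

so this inverse has norm at most $\pi/2$.

The operator $H_0^\Lambda-\omega\mathcal N$ commutes with $\mathcal N$ and has norm at most $\omega/8$. A Neumann series shows that $\mathcal L=\operatorname{ad}_{H_0^\Lambda}^{-1}$ exists on the range of $\mathcal O$, with

$$
\|\mathcal L\|\le\frac{\pi/2}{\omega(1-\pi/8)}\le\frac3\omega .
$$

Both $\mathcal O$ and $\mathcal L$ preserve supports, because $\mathcal N$ and $H_0^\Lambda$ are sums of diagonal on-site terms.

Write $S=\mathcal LY$ with $Y$ in the range of $\mathcal O$, so that $[S,H_0^\Lambda]=-Y$. Property 1 of section 5.2 is then equivalent to

$$
Y=\mathcal O\Big[z\,e^{\operatorname{ad}_S}V^\Lambda-\sum_{k\ge1}\frac{\operatorname{ad}_S^kY}{(k+1)!}\Big]. \tag{B.1}
$$

For $|z|\le z_0$ we have $|z|(\|V^\Lambda\|+\|V^\partial\|)\le28\ell z_0=\omega/1000$. On the ball $\|Y\|\le\omega/100$ we have $\|S\|\le0.03$ and $\|\operatorname{ad}_S\|\le0.06$. There the right side of Eq. (B.1) has norm at most

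$$
2\Big(e^{0.06}\frac\omega{1000}+0.031\frac\omega{100}\Big)<\frac\omega{100},
$$

and its Lipschitz constant in $Y$ is at most

$$
2\Big(\frac{6e^{0.06}}{1000}+e^{0.06}-1\Big)<\frac12 .
$$

Iteration from $Y=0$ therefore converges uniformly on the closed disc to a solution that is analytic in its interior, with $Y(0)=0$. For real $z$ every iterate is Hermitian, so $S$ is anti-Hermitian. This proves property 1.

Equation (B.1) expresses the $z^m$ coefficient of $Y$ through nested commutators of bond terms and lower coefficients, of total order $m$. A commutator of terms on intervals of $m_1+1$ and $m_2+1$ sites vanishes unless the intervals overlap. If they overlap, it is supported on at most $m_1+m_2+1$ sites. Induction on $m$ proves property 2.

Finally,

$$
\|F(z)\|\le1.031\,\|Y\|+e^{0.06}\frac\omega{1000}<\frac\omega2 ,
$$

which proves property 3.
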